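# Prescribing a non-convex face: a turning-angle characterization and NP-hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mchedlidze, Nöllenburg and Rutter characterized when a strictly convex drawing of an inner face of a plane graph extends to a planar straight-line drawing. We generalize their theorem to close-to-convex polygons, which include all star-shaped polygons. A condition on turning angles guarantees an extension. For generic edge directions it is also necessary for all polygons with those directions to extend. We then prove that deciding extendability for an arbitrary simple polygon is NP-hard, whether it represents an inner face or the outer face. The complexity of straight-line extension with a fixed embedding and a connected predrawn subgraph had been open.

## 1. Introduction

Graphs are simple. A *plane graph* has a fixed embedding and outer face. Let a cycle $C$ of a plane graph $G$ be drawn as a simple polygon $P$ with the same orientation. We say that $P$ *extends* if some planar straight-line drawing of $G$ with the given embedding represents $C$ by $P$. A polygon is *star-shaped* if its kernel has interior points.

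### Previous results

For the outer face, strictly convex polygons extend by Tutte's theorem [14]. Star-shaped polygons extend if $C$ is chordless (Hong and Nagamochi [5]). Ophelders, Rutter, Speckmann and Verbeek [12] characterized the graphs that can be drawn inside every simple polygon.

For an inner face, Mchedlidze, Nöllenburg and Rutter [10] settled the strictly convex case (Fact B below). They asked about more general shapes, in particular star-shaped polygons. For these, Mchedlidze and Urhausen [11] showed that one bend per edge suffices when $C$ is chordless. They also showed that, with straight edges, the feasible region of a vertex can be bounded by a curve of exponential degree.

Patrignani [13] proved that extending a partial straight-line drawing is NP-hard, using a highly disconnected predrawn subgraph. Lubiw, Miltzow and Mondal [9] proved that drawing a graph in a closed polygonal region with holes is $\exists\mathbb R$-complete. They left simple polygons open.

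In 2026, Andreola et al. [1] proved NP-hardness for a biconnected predrawn subgraph when the embedding is *variable*. For a fixed embedding, they gave a polynomial algorithm when the missing part consists of paths of length two, and an FPT algorithm in the vertex cover number. They state that the fixed-embedding problem remains open for connected, and even biconnected, predrawn subgraphs.

### New results

Let $c_0,\dots,c_{k-1}$ be the vertices of $P$ in counterclockwise order, with indices extended periodically. Flat vertices are allowed. Choose direction angles $\varphi_i\in\mathbb R$ for the edges $e_i=c_ic_{i+1}$ so that every *turn* $\varphi_{i+1}-\varphi_i$ lies in $(-\pi,\pi)$. Then $\varphi_{i+k}=\varphi_i+2\pi$.

Following Kaplan's terminology [6], call $P$ *close-to-convex* if
$$\varphi_j-\varphi_i>-\pi\qquad\text{for all } i<j .$$
Convex polygons and strictly monotone polygons are close-to-convex. So are star-shaped polygons: the polar angle about an interior kernel point increases along the boundary, and the edge direction exceeds it by an amount in $(0,\pi)$.

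Let $C$ bound an inner face. An *arch of order $m\ge1$* is a path $c_au_1\dots u_mc_b$ whose inner vertices are distinct and not on $C$. Its ends may coincide if $m\ge 2$. It bounds a bounded region outside $C$ together with a subpath $e_a,\dots,e_{b-1}$ of $C$, called its *base*. If the ends coincide, the base has $k$ edges when the arch surrounds $C$, and no edges otherwise.

The following condition can be tested in polynomial time.

> **(T)** For every arch of order $m\in\{1,2\}$ with base $e_a,\dots,e_{b-1}$, we have $\varphi_j-\varphi_i<m\pi$ whenever $a\le i<j<b$.

**Theorem 1.** *Let a chordless cycle $C$ bound an inner face of a plane graph $G$, and let $P$ be a close-to-convex polygon representing $C$.*

*(a) If (T) holds, then $P$ extends, as does every simple polygon with the same edge directions.*

*(b) If (T) fails and $P$ is convex, possibly with flat vertices, then $P$ does not extend.*

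*(c) If (T) fails and no two edges of $P$ are parallel, then some simple polygon with the same edge directions does not extend.*

For strictly convex $P$, the case $m=2$ of (T) is automatic, and the case $m=1$ is the petal condition of [10]. The two sides of a cycle are independent, and Tutte's theorem handles the inside. So Theorem 1 contains the main theorem of [10].

The case $m=2$ is a new obstruction. It already appears when a triangle surrounds $C$ and passes through a flat vertex. By (c), for generic directions (T) is the weakest sufficient condition that depends only on $G$ and the angles of $P$.

**Theorem 2.** *Given a plane graph $G$, a chordless facial cycle $C$, and a simple polygon $P$ with rational coordinates, it is NP-hard to decide whether $P$ extends. This holds both for inner faces and for the outer face, even if $G-V(C)$ is a forest and $G$ has maximum degree four.*

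Thus the fixed-embedding problem left open in [1] is NP-hard even when the predrawn subgraph is a single cycle. The same reduction shows that the problem of [9] is NP-hard for simple polygons. Unless P = NP, no polynomial-time criterion generalizes that of [10] to all simple polygons.

## 2. Tools

**Fact A** [14, 5]. Let the outer face of a plane graph be bounded by a cycle $B$. A drawing of $B$ extends if it is strictly convex, or if it is star-shaped and $B$ is chordless.

The sources treat 3-connected graphs. The form above follows by cutting along any chords and triangulating with new vertices, without creating chords.

**Fact B** [10]. Let a chordless cycle bounding an inner face be drawn as a strictly convex polygon. The drawing extends if and only if every petal is realizable. In our terms, the base of every arch of order one must have total turn less than $\pi$.

**Fact C** (the degree criterion; see [8]). Suppose a map from a triangulated annulus to the plane is affine, non-degenerate and orientation-preserving on each triangle. Suppose it maps the boundary bijectively onto the boundary of a polygonal annulus. Then it is a homeomorphism onto that annulus.

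## 3. Proof of Theorem 1(a)

Since (T) and close-to-convexity depend only on the edge directions, it suffices to extend $P$. We surround $C$ by a cycle of its neighbours and send that cycle far away along suitable rays. The surrounding cycle, and the parabola and flat arcs in Step 3, are adapted from [10]. The new ingredient is the choice of rays in Step 2.

### Step 1: a surrounding cycle

For each edge of $C$, add a vertex just outside it, adjacent to its two ends.

A vertex $w\notin C$ with at least two neighbours on $C$ has a largest arch of order one. Let $B(w)$ be the base of that arch and $R(w)$ its open region. If $w$ has exactly one neighbour on $C$, let $B(w)$ and $R(w)$ be empty. Call a neighbour of $C$ *outermost* if it lies in no $R(w)$.

By planarity, the bases of the outermost vertices partition the edges of $C$. There are at least two outermost vertices, since no $B(w)$ is all of $C$. They are cyclically ordered around $C$. As $C$ is chordless, the last edge from one of them to $C$ and the first edge from the next are consecutive at a common vertex $c\in C$. In each such angle insert a new vertex adjacent to $c$ and to the two outermost vertices, creating two empty triangles.

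Condition (T) still holds. Indeed, the base of each new arch of order at most two either has at most one edge or is contained in $B(w)$ for an original vertex $w$. The added vertices are deleted at the end.

The outermost vertices, including the inserted ones, now form a cycle $W=w_0\dots w_{p-1}$ around $C$. The annulus between $C$ and $W$ consists of the regions $R(w_j)$ and of empty triangles $cw_jw_{j+1}$.

Extend the indices periodically, and let $B_j\subset\mathbb Z$ be the index set of $B(w_j)$. The $B_j$ are consecutive, possibly empty intervals that partition $\mathbb Z$, and $B_{j+p}=B_j+k$.

Every edge between two vertices of $W$ belongs to $W$ or lies outside $W$. We say it *spans* $[j,l]$, where $j<l$, if it is the path $w_j\dots w_l$ or bounds a bounded region outside $W$ together with that path. Any two spanned intervals are nested or have disjoint interiors. The maximal ones correspond to the edges of the outer cycle $Z$ of the subgraph induced by $W$. This cycle has at least three vertices and no outer chord.

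### Step 2: choosing directions

**Claim.** There are reals $\theta_j$ with $\theta_{j+p}=\theta_j+2\pi$ such that

1. $\theta_{j-1}<\theta_j$ for all $j$;
2. $\theta_l<\theta_j+\pi$ for every spanned interval $[j,l]$;
3. $\varphi_i-\pi<\theta_j<\varphi_i$ for all $i\in B_j$.

*Proof.* These are finitely many strict difference constraints on $\theta_0,\dots,\theta_{p-1}$ and one reference variable fixed at $0$. Such a system is solvable if and only if every directed cycle of its constraint graph has positive weight.

Consider walks on $\mathbb Z$ made of *steps* $j\to j-1$ and of *jumps* $j\to l$ over spanned intervals $[j,l]$. Cycles that avoid the reference variable give the first requirement below. Cycles through it give the second.

- (α) A non-empty walk from $j$ to $j+qp$ with $f$ jumps has $f>2q$.
- (β) If a possibly empty walk from $j$ to $l$ has $f$ jumps, and $i\in B_j$, $i'\in B_l$, then $\varphi_{i'}-\varphi_i<(f+1)\pi$.

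Let $N(x)$ be the smallest index greater than $x$ of a vertex of $Z$. The function $N$ is non-decreasing, and a jump from $x$ ends at or before $N(x)$. Hence a walk from $j$ with $f$ jumps ends at some $l\le N^f(j)$. For $q\geq1$, the interval $(j,j+qp]$ contains at least $3q$ indices of vertices of $Z$. Therefore
$$f\le 3q\ \Rightarrow\ l\le j+qp,\qquad\qquad f<3q\ \Rightarrow\ l<j+qp. \tag{1}$$

This proves (α) for $q\ge1$. For $q=0$ the walk must contain a jump, and for $q<0$ there is nothing to prove.

For (β), first observe that
$$l\le j\ \Rightarrow\ \varphi_{i'}-\varphi_i<\pi. \tag{2}$$
If $i'\le i$, this follows from close-to-convexity. If $i'>i$, then $l=j$, and it follows from (T) with $m=1$.

Statement (2) settles all walks with $l\le j$, including those with $f=0$. So assume $l>j$.

If $f=1$, the jump spans an interval $[j',l']\supseteq[j,l]$. Take the first edge from $w_{j'}$ to $C$, the edge $w_{j'}w_{l'}$, and the last edge from $w_{l'}$ to $C$. They form an arch of order two with base $B_{j'}\cup\dots\cup B_{l'}$. So (T) gives $\varphi_{i'}-\varphi_i<2\pi$.

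If $f\ge2$, put $q=\lceil f/3\rceil$, so that $2q\le f$. By (1), $l-qp\le j$. Applying (2) to $i'-qk\in B_{l-qp}$ gives $\varphi_{i'}-\varphi_i<(2q+1)\pi\le(f+1)\pi$. ∎

### Step 3: drawing $W$ and its outside

Each $w_j$ will lie on the ray from the origin with direction $\theta_j$.

Consider the arches of order one of the cycle $Z$ that lie outside $Z$. Their maximal bases are edge-disjoint paths. So some vertex $w^*$ of $Z$ is an inner vertex of none of their bases: take an end of a maximal base, or any vertex if there is no such arch.

Take a parabola with focus at the origin that opens along the ray of $w^*$. Put each other vertex of $Z$ where its ray meets the parabola. By properties 1 and 2, the two neighbours of $w^*$ on $Z$ lie on opposite sides of the axis.

As $w^*$ moves to infinity along its ray, $Z$ becomes strictly convex. The turn at $w^*$ tends to $\pi$, and the turns at its two neighbours tend to positive limits. The total turn of each base omits the turn at $w^*$ and the turn at one or both of its neighbours. It is therefore less than $\pi$ once $w^*$ is far enough away. Fix such a position, and draw everything outside $Z$ by Fact B.

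For each edge $w_jw_l$ of $Z$ with $l>j+1$, take a circular arc from $w_j$ to $w_l$ that bulges slightly into the triangle formed by this edge and the origin. Put $w_{j+1},\dots,w_{l-1}$ where their rays meet the arc. Now $W$ is a simple polygon with the origin in its interior. The regions between $W$ and $Z$ are strictly convex polygons, and we fill them by Fact A.

### Step 4: joining $W$ to $P$

Scale the drawing of Step 3 about the origin by a large factor, keeping $P$ fixed. Then:

- $P$ lies inside $W$.
- By property 3, $w_j$ lies strictly to the right of the line of $e_i$ for each $i\in B_j$.
- By properties 1 and 2, each triangle $cw_jw_{j+1}$ is counterclockwise.

The triangles $c_{i+1}c_iw_j$ with $i\in B_j$ and the triangles $cw_jw_{j+1}$ form an abstract triangulation of the annulus between $C$ and $W$. All are drawn counterclockwise, so by Fact C they tile the region between $P$ and $W$.

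Cut each $R(w_j)$ along the edges of $G$ from $w_j$ to $C$. Each piece is a fan of triangles with apex $w_j$. It is star-shaped, because its interior points near $w_j$ lie strictly on the inner side of all its edges. Its boundary cycle has no chord inside it, since $C$ is chordless. Fact A fills these pieces and completes the drawing. ∎

## 4. Proof of Theorem 1(b) and (c)

**Lemma 3.** *Let $D$ be a polygonal disc. Suppose its boundary contains a path with $D$ on its right, whose edges have direction angles $\psi_0,\dots,\psi_r$ with all turns in $(-\pi,\pi)$. If $D$ has at most $m+2$ corners besides the $r$ inner vertices of this path, then $\psi_r-\psi_0<m\pi$.*

A point that the boundary visits twice counts as two corners.

*Proof.* The angles at the $r$ inner vertices sum to $r\pi+\psi_r-\psi_0$. The other angles are positive, and all angles together sum to at most $(r+m)\pi$. ∎

Applied to the region of a drawn arch of order $m$, the lemma gives $\varphi_{b-1}-\varphi_a<m\pi$. For a convex polygon the $\varphi_i$ are non-decreasing, so this implies (T). This proves (b).

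For (c), call a cyclic sequence of direction angles *admissible* if no two directions are parallel, all turns lie in $(-\pi,\pi)$, and the turns sum to $2\pi$. The second assertion of the next lemma is known [4].

**Lemma 4.** *Suppose that inserting one direction into an admissible sequence gives an admissible sequence. Then a simple polygon realizing the shorter sequence can be changed, in an arbitrarily small neighbourhood of one corner, into a simple polygon realizing the longer one. Every admissible sequence is realized by a simple polygon.*

*Proof.* Let $d,d'$ be the direction vectors into and out of the corner $x$. Write a short vector in the new direction as $\alpha d+\beta d'$, where $\alpha,\beta\neq0$. The coefficients are not both negative, since then the two new turns would sum to the old turn $\pm2\pi$. Insert the edge from $x-\alpha d$ to $x+\beta d'$. At least one old edge is shortened, so the two old edges become disjoint and the polygon stays simple.

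If all turns of a sequence are positive, a polygon circumscribed about a circle realizes it. Otherwise some direction lies between turns of opposite signs. Deleting it leaves an admissible sequence, and we use induction. ∎

*Proof of (c).* Take an arch of order $m$ that violates (T). Choose $a\le i<j<b$ maximizing $\varphi_j-\varphi_i$. As no two edges are parallel, $\varphi_j-\varphi_i>m\pi$. In particular $j\geq i+2$. Maximality and close-to-convexity give
$$\varphi_i<\varphi_l<\varphi_i+\pi\quad(a\le l<i),\qquad \varphi_j-\pi<\varphi_l<\varphi_j\quad(j<l<b). \tag{3}$$

Delete the directions of $e_{i-1},\dots,e_a$ and then those of $e_{j+1},\dots,e_{b-1}$, in this order. Each new turn exceeds $-\pi$ by close-to-convexity. It is less than $\pi$, because it is the sum of two previous turns, one of which is negative by (3). So all these sequences are admissible.

Realize the last sequence by a simple polygon $Q$. Reinsert the deleted edges within distance $\varepsilon$ of the corresponding corners of $Q$. This gives a simple polygon $P'$ with the edge directions of $P$.

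In $P'$, consider the segments $\sigma=c_ac_{i+1}$ and $\sigma'=c_jc_b$. As $\varepsilon\to0$, they converge to the edges $e_i$ and $e_j$ of $Q$. Take $\varepsilon$ small. If $a<i$, then by (3) the inner vertices of the path $c_a\dots c_{i+1}$ lie strictly to the left of the line of $\sigma$. If $b>j+1$, the same holds for $c_j\dots c_b$ and $\sigma'$.

We claim that, away from its ends, $\sigma$ meets neither $\sigma'$ nor the remaining part $e_{i+1},\dots,e_{b-1}$ of the base. If the ends of the arch are distinct, this follows from the simplicity of $Q$. If they coincide, we must also check $\sigma'$ and the path $c_j\dots c_b$. In that case $m=2$, so $\varphi_i+2\pi-\varphi_j<0$ and the turn from $\sigma'$ to $\sigma$ is a right turn. Thus $\sigma$ lies to the right of the line of $\sigma'$, while $c_j\dots c_b$ lies on it or to its left. This proves the claim. The symmetric statement holds for $\sigma'$.

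Suppose $P'$ extends, and let $D$ be the region of the arch. If $a<i$, cut $D$ from $c_{i+1}$ along $\sigma$ until the cut first meets the arch. If $b>j+1$, cut likewise from $c_j$ along $\sigma'$. The cuts do not cross.

The piece of $D$ bordering $e_{i+1},\dots,e_{j-1}$ has at most $m+2$ corners besides $c_{i+1},\dots,c_j$. By Lemma 3, the direction angle of $\sigma'$ exceeds that of $\sigma$ by less than $m\pi$. But this difference tends to $\varphi_j-\varphi_i>m\pi$ as $\varepsilon\to0$. So $P'$ does not extend for small $\varepsilon$. ∎

## 5. Proof of Theorem 2

We reduce from the NP-complete problem PARTITION. Given positive integers $m_1,\dots,m_n$ with sum $M$, it asks for signs $\varepsilon_i\in\{\pm1\}$ with $\sum\varepsilon_im_i=0$. Put
$$s_i=\frac{m_i}{100M},\qquad \delta=\frac1{KnM},$$
where $K$ is a sufficiently large absolute integer constant. All constants in $O(\cdot)$ are absolute and independent of $K$.

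The slope of an edge passing through a narrow slit will store a partial sum. A vertex with edges through three collinear slits performs an addition, and a two-state switch supplies the summand. The parts are connected like a tree, so the polygon needs no holes.

Confining vertices by edges to polygon corners is an idea from [9], and narrow slits occur in the PARTITION reduction of [7]. Bing and Starbird [3] showed that the drawings inside a fixed polygon can form a disconnected space.

### 5.1 The switch

Let $S$ be the polygon with the following vertices in counterclockwise order:
$$(-\delta,9),\ (-2,8),\ c=(-3,8),\ (-\tfrac52,2),\ a=(-3,0),\ a'=(-2,0),\ (-2,1),\ (0,3-\delta),$$
$$(2,1),\ b'=(2,0),\ b=(3,0),\ (\tfrac52,2),\ (3,8),\ (2,8),\ (\delta,9).$$
It is symmetric about the $y$-axis. Its floor has a peak at $(0,3-\delta)$, and its roof narrows to a short top edge.

The *switch graph* has fixed vertices $a,a',b,b',c$ and free vertices $u,v,w$. Its edges are
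$$av,\quad bv,\quad cv,\quad a'u,\quad uw,\quad wb'.$$
The edge $uw$ will have to pass above the peak and below the path $avb$.

**Lemma 5.**

*(i) Consider a planar straight-line drawing of the switch graph. Suppose the edges at $a,a',b,b',c$ start in the closed interior angles of $S$, and no edge meets $J=\{0\}\times[0,3-\delta)$. Then $v$ is within $O(\delta)$ of $(1,8)$ or of $(-1,8)$.*

*(ii) For either sign and all sufficiently small $\gamma>0$, there is a planar drawing with $v=(\pm1,8-\gamma)$ that lies in the interior of $S$, apart from the fixed vertices. In it, $v$ sees the relative interior of the top edge of $S$. The embedding is the same for both signs.*

*Proof.* (i) Write $v=(x,y)$. The angles at $a$ and $b$ give $0\le y\le4(3-|x|)$. Also $y>0$, since otherwise $av$ or $bv$ contains the origin. Let $p$ and $-q$ be the slopes of $av$ and $bv$. Then $0<p,q\le4$, and
$$x=\frac{3(q-p)}{p+q},\qquad y=\frac{6pq}{p+q}\le 8, \tag{4}$$
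where the inequality comes from the angle at $c$.

If $p\ge5q$, then $x\le-2$, and $bv$ crosses the $y$-axis at height $3q\le 12/5$, which is in $J$. Hence $p<5q$, and symmetrically $q<5p$. So $|x|<2$, the edge $av$ contains $u^*=(-2,p)$, and the edge $bv$ contains $w^*=(2,q)$.

The edge $a'u$ lies in the closed quadrant to the upper left of $a'$ and does not meet $av$. So $u$ lies in the triangle $aa'u^*$. Likewise $w$ lies in the triangle $bb'w^*$.

The line $u^*w^*$ has height $(5p-q)/4>0$ above $a$ and height $(5q-p)/4>0$ above $b$. Both triangles therefore lie on or below it. So $uw$ crosses the $y$-axis at a height in $[0,(p+q)/2]$. As $uw$ avoids $J$,
$$r:=p+q\ \ge\ 6-2\delta .$$

Let $d=|p-q|$. The inequality in (4) says that $d^2\ge r^2-16r/3$. The bounds $p,q\le4$ say that $d\le 8-r$. Hence
$$r^2-\tfrac{16}{3}r\ \le\ d^2\ \le\ (8-r)^2 .$$
Comparing the outer terms gives $r\le6$. So $r=6+O(\delta)$, both outer terms are $4+O(\delta)$, and $d=2+O(\delta)$. Thus $(p,q)$ is within $O(\delta)$ of $(2,4)$ or $(4,2)$, and (4) gives the assertion.

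(ii) By symmetry of everything except the edge $cv$, it suffices to check the other five edges for $v=(1,8-\gamma)$. Here $p=2-\gamma/4$ and $q=4-\gamma/2$. Both lie in $(1,4)$, so $av$ and $bv$ avoid the side walls and pass above the floor.

Place $u$ and $w$ in the interiors of the triangles $aa'u^*$ and $bb'w^*$, within distance $\gamma$ of $u^*$ and $w^*$. As $\gamma\to0$, the edge $uw$ tends to the segment from $(-2,2)$ to $(2,4)$. That segment passes through $(0,3)$ and lies strictly above the floor. Apart from its ends, the path $a'uwb'$ lies in the interior of the triangle $avb$, so it meets neither $av$ nor $bv$.

For either sign, the edge $cv$ and the segments from $v$ to the top edge lie in $S$ and rise from $v$. So they meet no other edge except at $v$. Their cyclic order with $av$ and $bv$ at $v$ does not depend on the sign. ∎

### 5.2 The instance

Let $I_j=[j-\delta,j+\delta]\times\{0\}$. Define the following closed *cells*.

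- For $1\le i\le n$, let $R_i$ be the rectangle given by $|x-2i|\le1+\delta$ and $0\le(-1)^iy\le2$.
- Let $R_0$ be the triangle with base $I_1$ and apex $z_0=(0,1)$.
- Let $R_{n+1}$ be the triangle with base $I_{2n+1}$ and apex $z_{n+1}=(2n+2,(-1)^{n+1})$.
- For $1\le i\le n$, let $S_i$ be the image of $S$ under $(x,y)\mapsto(2i+s_ix,\ (-1)^i(y-9))$.

The cells $R_i$ lie alternately above and below the $x$-axis, and $S_i$ lies on the side opposite to $R_i$. Cells on the same side are pairwise disjoint. The only intersections between cells are the *slits*
$$R_{i-1}\cap R_i=I_{2i-1},\qquad R_i\cap S_i=[2i-s_i\delta,\ 2i+s_i\delta]\times\{0\}.$$
The cells are glued along segments in the pattern of a tree. So their union is a simple polygon $P$.

The graph $G$ consists of:

- the boundary cycle $C$ of $P$;
- a copy of the switch graph in each $S_i$, with free vertices $u_i,v_i,w_i$;
- a path $z_0z_1\dots z_{n+1}$, in which $z_1,\dots,z_n$ are free;
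- the edges $v_iz_i$ for $1\le i\le n$.

To define the embedding, draw each switch as in Lemma 5(ii), put $z_i$ in $R_i$, and route the three edges at $z_i$ as curves through the three slits of $R_i$. The cycle $C$ is chordless and bounds the outer face. The graph $G-V(C)$ is a forest, and $G$ has maximum degree four.

**The inner-face version.** Take an axis-parallel rectangle $X$ containing $P$ in its interior. Remove from $X$ both $P$ and the vertical corridor $|x-2|\le\frac12$ that runs from the bottom of $R_1$ to the bottom of $X$. The closure of what remains is a simple polygon $P^*$.

Replace $C$ by the boundary cycle of $P^*$, keeping the free vertices and their edges. These now lie outside the cycle, which therefore bounds an inner face. In this version, enlarge the cell $R_1$ by the corridor and by the part of the closed lower half-plane outside the interior of $X$. Regard the corresponding part of the upper half-plane as one more cell. Cells on the same side are still disjoint, and the slits listed above are unchanged.

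In both versions, every extension lies in the union of the cells. The instance has $O(n)$ vertices and is computable in polynomial time.

### 5.3 A partition gives an extension

Suppose $\sum\varepsilon_im_i=0$. Set $t_1=1$ and $t_{i+1}=t_i+2\varepsilon_is_i$. Then $t_{n+1}=1$, and $|t_i-1|\le 1/50$ for all $i$. For $1\le i\le n$, put
$$h_i=\frac1{t_i+\varepsilon_is_i},\qquad \xi_i=-\varepsilon_is_ih_i,\qquad z_i=\bigl(2i+\xi_i,\ (-1)^ih_i\bigr).$$
The point $z_i$ is interior to $R_i$. Moreover $t_ih_i=1+\xi_i$ and $t_{i+1}h_i=1-\xi_i$. So for $1\le i\le n+1$, the edge $z_{i-1}z_i$ passes through $(2i-1,0)$, the midpoint of its slit.

The image of $(\varepsilon_i,8)$ in $S_i$ is $(2i+\varepsilon_is_i,\,-(-1)^i)$. The segment from this point to $z_i$ passes through $(2i,0)$. Draw switch $i$ by Lemma 5(ii) with sign $\varepsilon_i$, taking $\gamma$ so small that $v_iz_i$ passes through the relative interior of its slit.

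All edges entering $R_i$ end at $z_i$ and have distinct directions, so they do not cross. We have obtained an extension with the prescribed embedding.

### 5.4 An extension gives a partition

We use only that the edges not on $C$ are drawn without crossings in the union of the cells.

After undoing the affine map of $S_i$, the hypotheses of Lemma 5(i) hold, because the image of $J$ meets no cell. So $v_i\in S_i$, and there is a sign $\varepsilon_i$ with
$$v_i=\bigl(2i+\varepsilon_is_i,\ -(-1)^i\bigr)+O(\delta). \tag{5}$$

**The edges pass through the intended slits.** Cells on the same side of the $x$-axis are disjoint. Hence an edge that starts in a cell, off the axis, stays in that cell up to and including the point where it reaches the axis.

We show by induction that $z_i$ lies in $R_i$ and off the axis. This holds for $z_0$. For $1\le i\le n$, the vertices $z_{i-1}\in R_{i-1}$ and $v_i\in S_i$ lie strictly on the same side, in disjoint cells. Their common neighbour $z_i$ must therefore lie strictly on the other side. The edge $v_iz_i$ crosses the axis in $S_i$, that is, in the slit $R_i\cap S_i$. So $z_i\in R_i$.

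It follows that, for $1\le i\le n+1$, the edge $z_{i-1}z_i$ crosses the axis in $R_{i-1}\cap R_i=I_{2i-1}$.

**The slopes add up.** Write $z_i=(2i+\xi_i,(-1)^ih_i)$ with $h_i>0$. Let $t_i$ be the ratio $\Delta x/|\Delta y|$ along the edge from $z_{i-1}$ to $z_i$. Let $\tau_i$ be the same ratio along the edge from $v_i$ to $z_i$. The positions of $z_0$ and $z_{n+1}$, together with (5), give
$$t_1=1+O(\delta),\qquad t_{n+1}=1+O(\delta),\qquad \tau_i=-\varepsilon_is_i+O(\delta).$$

The three slits of $R_i$ give
$$t_ih_i=1+\xi_i+O(\delta),\qquad \tau_ih_i=\xi_i+O(\delta),\qquad t_{i+1}h_i=1-\xi_i+O(\delta).$$
So $(t_i-\tau_i)h_i$ and $(t_{i+1}+\tau_i)h_i$ are both $1+O(\delta)$. Dividing, we obtain
$$t_{i+1}+\tau_i=(t_i-\tau_i)(1+O(\delta)).$$
As long as $|t_i|\le2$, this yields
$$t_{i+1}=t_i+2\varepsilon_is_i+O(\delta).$$

Since $\sum 2s_i=1/50$ and $n\delta\le1/K$, induction gives $|t_i|\le2$ for all $i$. Summing over $i$ now gives $\sum\varepsilon_is_i=O(n\delta)$. Therefore
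$$\Bigl|\sum_i\varepsilon_im_i\Bigr|=O(nM\delta)=O(1/K)<1 .$$
The sum is an integer, so it is zero. This proves Theorem 2. ∎

### 5.5 Two consequences

**Corollary 6.** *The following problems are NP-hard.*

1. *Given a closed simple polygon and a planar graph with some vertices fixed on its boundary, decide whether the graph has a planar straight-line drawing in the polygon. This holds with or without a prescribed embedding.*
2. *Given a triangulated disc and a simple polygon for its boundary, decide whether the polygon extends.*

*Proof.* For the first problem, use the outer-face instance with the edges of $C$ and the resulting isolated vertices removed. Section 5.4 allows edges to touch the boundary and does not use the embedding.

For the second, Aronov, Seidel and Souvaine [2] construct, for each $\ell$, a triangulated disc with $O(\ell^2)$ vertices that can be drawn inside every simple $\ell$-gon prescribed for its boundary. Our outer-face instance is 2-connected, so its faces are bounded by cycles. Inserting such a disc into each inner face does not change whether $P$ extends. ∎

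## 6. What remains open

For an individual non-convex polygon, (T) need not be necessary. The complexity of deciding whether one given star-shaped inner face extends remains open, since the polygons in Theorem 2 are not star-shaped. Our reduction uses coordinates written in binary, so it proves weak NP-hardness. We do not settle strong NP-hardness, membership in NP, or $\exists\mathbb R$-hardness.
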